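# Full-order convergence of monotone finite difference schemes on closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamfeldt and Turnquist showed that a monotone discretisation of a linear elliptic equation on a closed $d$-manifold, with consistency error $O(h^\alpha)$, yields a scheme with error $O(h^{\alpha/(d+1)})$. Under the same hypotheses we obtain the optimal error $O(h^\alpha)$ in every dimension, for both the solution and its gradient. The scheme is monotone and is obtained by adding one sparse local term to the given discretisation. The result extends to smooth solutions of fully nonlinear equations, including those of Monge–Ampère type. We also find the exact worst-case rate of the Hamfeldt–Turnquist scheme itself. With the best choice of its parameter, this rate is $h^\alpha$ for $d=1$, $h^\alpha\log(1/h)$ for $d=2$, and $h^{\alpha/(d-1)}$ for $d\ge3$.

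## 1. Introduction

Let $M$ be a smooth, compact, connected Riemannian $d$-manifold without boundary. Let $G=G^h\subset M$ be finite sets with fill distance $h=\max_{x\in M}\operatorname{dist}(x,G)\to0$. Fix $\alpha>0$ and put
$$\delta=h^\alpha .$$
We write $|\cdot|_\infty$ for the maximum norm on $G$, and $\|\phi\|_k=\sum_{j\le k}\|\nabla^j\phi\|_{L^\infty(M)}$. Thus $\|\cdot\|_3$ is the $C^{2,1}$ norm. The $C^{k,\theta}$ norm is $\|\cdot\|_{k,\theta}$. Constants $c,C$ are independent of $h$.

### Previous results

Hamfeldt and Turnquist [1] study
$$Lu+f=0,\qquad u(x_0)=0,\qquad L=-\operatorname{div}(A\nabla\,\cdot\,), \tag{1}$$
where $A\in C^2$ is symmetric positive definite and the solution $u$ lies in $C^{2,1}(M)$. They start from any linear, monotone, consistent discretisation:
$$L^hv(x)=\sum_{y\in G}c(x,y)\big(v(x)-v(y)\big),\qquad c(x,y)\ge0, \tag{2}$$
$$|L^h\phi-L\phi|_\infty\le C\delta\|\phi\|_3\qquad(\phi\in C^{2,1}). \tag{3}$$
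They use the $C^{2,1}$ seminorm in (3), so their hypothesis implies ours. No symmetry, locality or irreducibility of $c$ is assumed. Their *cap scheme* is
$$L^hv+\delta v+f=0\ \text{ if }\operatorname{dist}(x,x_0)>\rho,\qquad v=0\ \text{ if }\operatorname{dist}(x,x_0)\le\rho. \tag{4}$$

The main theorem of [1] states that $|v-u|_\infty\le Ch^{\alpha/(d+1)}$ when $\rho=2h^{\alpha/(d+1)}$. A difference formula of order $\beta$ then recovers the gradient with error $O(h^{\alpha\beta/((d+1)(\beta+1))})$. To my knowledge these are the best bounds in the literature for this class of discretisations.

For the Monge–Ampère equations of optimal transport on the sphere, [2, 3] prove convergence of monotone schemes without a rate. Error bounds for fully nonlinear equations are left as future work in [1]. Estimates for particular discretisations on closed manifolds include [4, 5] and the Lipschitz estimates of [6] for random graph Laplacians.

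### New results

Under (1)–(3), the error bounds compare as follows.

| | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| Cap scheme, bound of [1] | $h^{\alpha/2}$ | $h^{\alpha/3}$ | $h^{\alpha/(d+1)}$ |
| Cap scheme, best $\rho$ (Theorem 5, sharp) | $h^\alpha$ | $h^\alpha\log(1/h)$ | $h^{\alpha/(d-1)}$ |
| Scheme (5), solution and gradient (Corollary 2, optimal) | $h^\alpha$ | $h^\alpha$ | $h^\alpha$ |

The last row also holds for fully nonlinear equations. In addition, we prove that a Lipschitz bound on a discrete solution already forces error $O(h^\alpha)$. This gives a rate for the gradient-constrained schemes of [2, 3] without modifying them.

Several ingredients have precedents. Damping the difference between a function and its coarse interpolant is the idea of subgrid viscosity [7]. Linearising about a smooth solution goes back to Strang [8]. Mollifying before using consistency is standard in the work of Krylov [9] and Barles–Jakobsen [10]. A logarithmic factor like ours appears in Bramble and Hubbard's analysis of the planar Neumann problem [11].

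## 2. Statement of the results

### 2.1 Hypotheses

Let $u\in C^2(M)$ be the solution to be approximated. Let $L=-a^{ij}\nabla_i\nabla_j+b^i\nabla_i$ have Lipschitz coefficients, with $a$ positive definite. It plays the role of the linearised operator at $u$. Let $F^h:\mathbb R^G\to\mathbb R^G$ be the discretisation, and let $s\in\{1,2\}$.

**(H1)** $F^h[v](x)$ is a continuous nondecreasing function of the differences $v(x)-v(y)$, $y\in G$.

**(H2)** There are $C_0>0$ and $\eta\in(0,1]$ such that, for all smooth $\psi$ with $\|\psi\|_{2+s}\le\eta$,
$$|F^h[u+\psi]-L\psi|_\infty\le C_0\big(\delta+\|\psi\|_2^2\big).$$

**(H3)** $\alpha\le s$, so that $h\le\delta^{1/s}$ for $h\le1$.

These hypotheses cover the following cases.

*The setting of [1].* Take $F^h[v]=L^hv+f$. Then $F^h[u+\psi]-L\psi=(L^h-L)(u+\psi)$, so (1)–(3) give (H1) and (H2) with $s=1$. Condition (H3) is automatic by Lemma 9(b).

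*Any linear monotone scheme of formal order $\alpha$.* Suppose (2) holds, $u\in C^{3,1}$, and $|L^h\phi-L\phi|_\infty=O(\delta)$ for each fixed $\phi\in C^\infty$. Then (H1)–(H3) hold with $s=2$, by Lemma 9. This includes second-order schemes, which (3) excludes.

*Fully nonlinear equations.* Let $u\in C^{s+1,1}$ solve $F(x,\nabla u,\nabla^2u)=0$. Suppose $F(x,p,X)$ is $C^{1,1}$ near the 2-jets of $u$, with $-\partial F/\partial X$ positive definite there. By Taylor's formula, (H2) holds whenever the consistency error of $F^h$ is $O(\delta)$ uniformly on a $C^{s+1,1}$ neighbourhood of $u$. This includes Monge–Ampère type equations $\det(\nabla^2u+Q(x,\nabla u))=H(x,\nabla u)$ with $Q,H\in C^{1,1}$ and $\nabla^2u+Q>0$. Section 4 ends with a concrete scheme.

### 2.2 The coupled scheme

For $h\le r\le r_0\le1$ we use a linear interpolation operator $\Pi=\Pi_r:\mathbb R^G\to C^{0,1}(M)$. It must satisfy, with a fixed constant $\Lambda$:

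- **(I1)** $\Pi v(x)$ is a convex combination of values of $v$ within distance $\Lambda r$ of $x$, with weights independent of $v$.
- **(I2)** $\operatorname{Lip}(\Pi v)\le\Lambda r^{-1}|v|_\infty$.
- **(I3)** $\|\Pi\phi-\phi\|_0\le\Lambda r^2\|\phi\|_2$ for $\phi\in C^2(M)$.

On a periodic lattice one can take multilinear interpolation from a sublattice of spacing $r$. Lemma 7 constructs such an operator on every point cloud, using a bounded number of values for each $x$.

The *coupled scheme* is
$$F^h[v]+\kappa\,(v-\Pi_r v)+\delta v=0\quad\text{on }G. \tag{5}$$
It is monotone and proper. The middle term damps oscillations on scales below $r$, which consistency alone does not control.

**Theorem 1.** Assume (H1)–(H3). There are $K\ge1$, $C$ and $\delta_0>0$, depending only on $M,L,\Lambda,\|u\|_2,C_0,\eta$, with the following property. Suppose
$$\delta\le\delta_0,\qquad K\delta^{1/s}\le r\le r_0,\qquad 0<\kappa\le\delta/r^2 .$$
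Then (5) has a unique solution $v$, and $z=v-u$ satisfies
$$|z(x)-z(y)|\le C\delta\big(\operatorname{dist}(x,y)+\kappa^{-1}\big)\qquad(x,y\in G). \tag{6}$$

**Corollary 2.** Assume (H1)–(H3) and $u(x_0)=0$. Take $r=K\delta^{1/s}$ and $\kappa=\delta/r^2$, and put $u^h=v-\Pi v(x_0)$. For small $h$ the following hold.

(a) We have
$$|u^h-u|_\infty\le Ch^\alpha .$$
If $s=1$, the same bound holds with the explicit choice $r=h^{\alpha/2}$, $\kappa=1$.

(b) Let $s=1$, $r=K\delta$ and $\kappa=\delta/r^2$. Consider a difference formula
$$D_\nu w(x)=\delta^{-1}\sum_i a_i\big(w(x_i)-w(x)\big),\qquad \sum_i|a_i|\le C,\quad \operatorname{dist}(x_i,x)\le C\delta,$$
with $x,x_i\in G$, which satisfies $|D_\nu\phi(x)-\partial_\nu\phi(x)|\le C\delta\|\phi\|_2$. Then
$$|D_\nu u^h(x)-\partial_\nu u(x)|\le Ch^\alpha .$$

Formulas as in (b) exist because $h\le\delta$. For example, interpolate affinely in normal coordinates at $x$ and at the grid points nearest to $\exp_x(N\delta e_i)$, where $(e_i)$ is an orthonormal basis and $N$ is a large constant.

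### 2.3 Schemes with a Lipschitz bound

**Theorem 3.** Assume (H1)–(H3) with $s=1$. For each $N$ there is $C$ such that, for small $h$, every $v\in\mathbb R^G$ with
$$|F^h[v]|_\infty\le N\delta,\qquad |v(x)-v(y)|\le N\big(\operatorname{dist}(x,y)+\delta\big)\quad(x,y\in G)$$
satisfies $\operatorname{osc}_G(v-u)\le Ch^\alpha$.

Conversely, the conclusion implies a Lipschitz bound of this form. So among approximate solutions with residual $O(\delta)$, that bound characterises full accuracy.

The schemes of [2, 3] have the form
$$\max\{F^h[v],\,E^h[v]-R\}+\delta v=0,\qquad E^h[v](x)=\max_{\substack{y\in G\\0<\operatorname{dist}(x,y)<r(h)}}\frac{v(x)-v(y)}{\operatorname{dist}(x,y)}, \tag{7}$$
where $R>\operatorname{Lip}(u)$ and $r(h)/h\to\infty$. A constant is then subtracted from $v$.

**Corollary 4.** If $F^h$ satisfies (H1)–(H3) with $s=1$, then the solution of (7) satisfies $\operatorname{osc}_G(v-u)\le Ch^\alpha$ for small $h$.

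### 2.4 The cap scheme

Define
$$\Gamma(\rho)=\begin{cases}1,&d=1,\\ \log(1/\rho),&d=2,\\ \rho^{2-d},&d\ge3,\end{cases}\qquad\qquad e_d(\delta)=\begin{cases}\delta,&d=1,\\ \delta\log(1/\delta),&d=2,\\ \delta^{1/(d-1)},&d\ge3.\end{cases}$$
The linear system (4) is strictly diagonally dominant. Let $v_\rho$ be its solution.

**Theorem 5.** (a) Assume (1)–(3). There are $K',C,\rho_0>0$ such that, for small $h$ and $K'\delta\le\rho\le\rho_0$,
$$|v_\rho-u|_\infty\le C\big(\rho+\delta\,\Gamma(\rho)\big).$$
In particular the error is $O(e_d(\delta))$ if we take $\rho=K'\delta$ for $d\le2$, and $\rho=\delta^{1/(d-1)}$ for $d\ge3$.

(b) For each $d\ge1$ and $\alpha\in(0,1]$ there is an example satisfying (1)–(3), with smooth data, such that for small $h$
$$|v_\rho-u|_\infty\ge c\min\{1,\ \rho+\delta\,\Gamma(\rho)\}\qquad(2\delta\le\rho\le1/32).$$
In this example $|v_\rho-u|_\infty\ge c\,e_d(\delta)$ for every $\rho\ge0$.

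At the radius used in [1], the term $\rho$ dominates. The exponent $\alpha/(d+1)$ thus reflects the size of the chosen cap.

## 3. Preliminaries

The first lemma is the usual discrete comparison principle; compare [12].

**Lemma 6.** Let $S$ satisfy (H1) and let $\mu>0$. Then $v\mapsto S[v]+\mu v$ is a homeomorphism of $\mathbb R^G$, and
$$\mu|v-w|_\infty\le\big|(S[v]+\mu v)-(S[w]+\mu w)\big|_\infty .$$

*Proof.* At a maximum point $x$ of $v-w$ we have $v(x)-v(y)\ge w(x)-w(y)$ for all $y$. Hence $S[v](x)\ge S[w](x)$, which bounds $\mu\max(v-w)$. Exchanging $v$ and $w$ gives the inequality.

The map is therefore continuous and injective, with closed image. Its image is open by invariance of domain, so it is onto. ∎

**Lemma 7.** There are $\Lambda$ and $r_0$, depending only on $M$, such that an operator satisfying (I1)–(I3) exists whenever $h\le r\le r_0$. Each value $\Pi v(x)$ uses at most $\Lambda$ grid points.

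*Proof.* Fix a finite atlas and a smooth partition of unity $(\zeta_a)$, with $\zeta_a$ compactly supported in chart $a$. Work in that chart, in a fixed compact neighbourhood of $\operatorname{supp}\zeta_a$. For small $h$, every point there is within Euclidean distance $c_1h$ of $G$.

Let $\lambda_p$, $p\in r\mathbb Z^d$, be the multilinear hat functions. Consider a node $p$ for which $\operatorname{supp}\lambda_p$ meets $\operatorname{supp}\zeta_a$. We claim that $p$ lies in the convex hull of the grid points $y$ with $|y-p|\le3c_1h$. Otherwise some unit vector $e$ satisfies $e\cdot(y-p)<0$ for all of them. A grid point within $c_1h$ of $p+2c_1he$ contradicts this.

By Carathéodory's theorem, $p=\sum_{j=0}^d\mu_{p,j}y_{p,j}$ is a convex combination of $d+1$ such points. Set
$$\Pi^av=\sum_p\lambda_p\sum_j\mu_{p,j}v(y_{p,j}),\qquad \Pi v=\sum_a\zeta_a\Pi^av .$$
Property (I1) and the bound on the number of points are clear. Property (I2) follows from $|\nabla\lambda_p|\le C/r$. On $\operatorname{supp}\zeta_a$, the operator $\Pi^a$ reproduces functions that are affine in the chart, so Taylor's formula gives (I3). ∎

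**Lemma 8.** Let $0<\theta<1$. For each $g\in C^{0,\theta}(M)$ there is a unique pair $(w,\lambda)\in C^{2,\theta}(M)\times\mathbb R$ with $Lw+\lambda=g$ and $w(x_0)=0$. It satisfies
$$\|w\|_{2,\theta}\le C\|g\|_{0,\theta},\qquad\|w\|_1\le C\|g\|_0 .$$

*Proof.* By Schauder theory [13, Ch. 6], $L+1:C^{2,\theta}\to C^{0,\theta}$ is an isomorphism. Hence $L$ is Fredholm of index zero. Its kernel consists of the constants, by the strong maximum principle. The constant $1$ is not in its range, because $Lw\le0$ at a minimum of $w$. This gives existence, uniqueness and the first estimate.

Evaluating the equation at the extrema of $w$ gives $|\lambda|\le\|g\|_0$. For $p>d$, the $W^{2,p}$ estimate [13, Thm 9.11] gives $\|w\|_{W^{2,p}}\le C(\|g\|_0+\|w\|_0)$.

The last term can be dropped. Otherwise compactness would produce $w\in W^{2,p}$ with $Lw=0$, $w(x_0)=0$ and $\|w\|_0=1$. This contradicts the strong maximum principle [13, Thm 9.6]. Finally, $W^{2,p}$ embeds in $C^1$. ∎

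**Lemma 9.** Let $L^h$ have the form (2).

(a) If $|L^h\phi-L\phi|_\infty=O(\delta)$ for each fixed $\phi\in C^\infty$, then $|L^h\phi-L\phi|_\infty\le C\delta\|\phi\|_4$ for all $\phi\in C^{3,1}$.

(b) If $|L^h\phi-L\phi|_\infty\le C\delta\|\phi\|_{2+s}$ for all smooth $\phi$, then $\alpha\le s$.

*Proof.* (a) Embed $M$ in a Euclidean space and extend $\phi$ with comparable $C^{3,1}$ norm. Fix $x\in G$. Let $P$ be the cubic Taylor polynomial of $\phi$ at $x$, and let $q(y)=|y-x|^4$. Then $|\phi-P|\le C\|\phi\|_4\,q$, so (2) gives
$$|L^h(\phi-P)(x)|\le C\|\phi\|_4\,|L^hq(x)| .$$
Also $L(\phi-P)(x)=Lq(x)=0$. Apply the hypothesis to the finitely many monomials of degree at most four. This gives $|L^hq(x)|\le C\delta$ and $|(L^h-L)P(x)|\le C\delta\|\phi\|_4$, which proves (a).

(b) Choose $p\in M$ and $x\in G$ with $\operatorname{dist}(p,G)=\operatorname{dist}(p,x)=h$. Choose a smooth function $\beta$, supported in $[\frac12,2]$ and nonnegative on $[1,2]$, with $\beta(1)=0$, $\beta'(1)=1$ and $\beta''(1)=-N$. Put $\phi=\beta(\operatorname{dist}(p,\cdot)/h)$.

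For a fixed large $N$ and small $h$, we have $L\phi(x)\ge(cN-C)h^{-2}\ge h^{-2}$. Since $x$ minimises $\phi$ on $G$, we have $L^h\phi(x)\le0$. Therefore $h^{-2}\le C\delta h^{-2-s}$. Letting $h\to0$ gives $\alpha\le s$. ∎

## 4. The coupled scheme and its consequences

### Proof of Theorem 1

By (I1), the operator $F^h+\kappa(I-\Pi)$ satisfies (H1). Lemma 6 therefore gives a unique solution of (5). We use a fixed point argument to show that it has the form
$$v=u+\text{constant}+\psi+g/\kappa,\qquad \|\psi\|_1+|g|_\infty\le C\delta. \tag{8}$$
This implies (6).

Fix $\theta=1/4$. Let $J_t$, $0<t\le1$, be mollification at scale $t$, defined with a fixed atlas and partition of unity. It is linear and satisfies the standard bounds
$$\|J_tw\|_1\le C\|w\|_1,\qquad\|J_tw-w\|_2\le Ct^\theta\|w\|_{2,\theta},\qquad\|J_tw\|_{2+s}\le Ct^{\theta-s}\|w\|_{2,\theta}.$$
Put
$$B=4C_0+2(\Lambda+1)(\|u\|_2+1),\qquad\mathcal B=\{g\in\mathbb R^G:|g|_\infty\le B\delta\}.$$

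**Step 1: a smooth corrector.** Let $g\in\mathcal B$. By (I1) and (I2),
$$\|\Pi g\|_0\le B\delta,\qquad|\Pi g(x)-\Pi g(y)|\le B\delta\min\{2,\ \Lambda\operatorname{dist}(x,y)/r\}.$$
Hence $\|\Pi g\|_{0,\theta}\le CB\delta r^{-\theta}$. Use Lemma 8 to solve
$$Lw+\lambda=\Pi g,\qquad w(x_0)=0,$$
and put $\psi=J_{\omega r}w$, where $\omega\in(0,1]$ is chosen below. With $C_1$ depending only on $M,L,\Lambda$, we obtain
$$\begin{aligned}\|\psi\|_1&\le C_1B\delta,&\qquad\|L(\psi-w)\|_0&\le C_1\omega^\theta B\delta,\\ \|\psi\|_2&\le C_1B\delta r^{-\theta},&\qquad\|\psi\|_{2+s}&\le C_1\omega^{\theta-s}B\delta r^{-s}.\end{aligned} \tag{9}$$

Choose the remaining constants in this order:

1. $\omega$ with $C_1\omega^\theta\le\frac12$;
2. $K\ge1$ with $C_1\omega^{\theta-s}BK^{-s}\le\eta$;
3. $\delta_0\le1$ with $C_1^2B^2\delta_0^{1/2}\le1$.

Since $r\ge K\delta^{1/s}\ge\delta$, the bounds (9) give
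$$\|L(\psi-w)\|_0\le\tfrac12B\delta,\qquad\|\psi\|_{2+s}\le\eta,\qquad\|\psi\|_2^2\le C_1^2B^2\delta^{3/2}\le\delta. \tag{10}$$

**Step 2: the residual.** Put $\phi=u+\psi+\lambda/\delta$, and define $\mathcal R\in\mathbb R^G$ by
$$F^h[\phi]+(\kappa+\delta)\phi=\kappa\Pi\phi+\Pi g+\mathcal R. \tag{11}$$
Neither $F^h$ nor $I-\Pi$ is affected by adding a constant. Since $\Pi g=Lw+\lambda$, we get
$$\mathcal R=\big(F^h[u+\psi]-L\psi\big)+L(\psi-w)+\kappa(I-\Pi)(u+\psi)+\delta(u+\psi).$$
Now use (H2), (10), (I3) and $\kappa r^2\le\delta$:
$$|\mathcal R|_\infty\le2C_0\delta+\tfrac12B\delta+(\Lambda+1)(\|u\|_2+1)\delta=B\delta .$$

**Step 3: the fixed point.** By Lemma 6 there is a unique $v_g\in\mathbb R^G$ with
$$F^h[v_g]+(\kappa+\delta)v_g=\kappa\Pi\phi+\Pi g. \tag{12}$$
Comparing (11) and (12), the same lemma gives $\kappa|v_g-\phi|_\infty\le|\mathcal R|_\infty\le B\delta$. Thus the map
$$T(g)=\kappa\,(v_g-\phi|_G)$$
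sends $\mathcal B$ into itself. It is continuous, because $\phi|_G$ is an affine function of $g$ and the solution of (12) depends continuously on the right side.

By Brouwer's theorem, $T$ has a fixed point $g$. For this $g$ we have $v_g=\phi+g/\kappa$ on $G$, so the right side of (12) equals $\kappa\Pi v_g$. Hence $v_g$ is the solution of (5), and it has the form (8). ∎

### Proof of Corollary 2

With $\kappa=\delta/r^2$, estimate (6) reads
$$|z(x)-z(y)|\le C\big(\delta\operatorname{dist}(x,y)+r^2\big).$$
Both choices of $r$ in (a) are admissible for small $h$, and both satisfy $r^2\le K^2\delta$. Hence $\operatorname{osc}_Gz\le C\delta$. Moreover
$$u^h-u=\big(z-\Pi z(x_0)\big)-(\Pi u-u)(x_0),$$
so (a) follows from (I1) and (I3).

In (b) we have $r=K\delta$, so $|z(x_i)-z(x)|\le C\delta^2$. Therefore $|D_\nu z(x)|\le C\delta$. Adding the error $|D_\nu u(x)-\partial_\nu u(x)|\le C\delta$ proves (b). ∎

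### Proof of Theorem 3

After subtracting a constant, we may assume $|v|_\infty\le N(\operatorname{diam}M+1)$. For $K\ge1$ to be chosen, put $r=K\delta$, $\kappa=1/K$ and
$$q=F^h[v]+\kappa(v-\Pi_rv)+\delta v .$$
By (I1),
$$\kappa|v-\Pi_rv|_\infty\le K^{-1}N(\Lambda K\delta+\delta)\le N(\Lambda+1)\delta .$$
Thus $|q|_\infty\le N'\delta$, where $N'$ *does not depend on $K$*.

The operator $F^h-q$ satisfies (H1), and it satisfies (H2) with constant $C_0+N'$. Let $K$ be the constant of Theorem 1 for this value. For small $h$ we have $r\le r_0$ and $\kappa r^2=K\delta^2\le\delta$. By the definition of $q$, the function $v$ solves (5) with $F^h-q$ in place of $F^h$. Hence (6) gives $\operatorname{osc}_G(v-u)\le C\delta(\operatorname{diam}M+K)$. ∎

### Proof of Corollary 4

The operator $\widehat F^h=\max\{F^h,E^h-R\}$ satisfies (H1). Put $m=(R-\operatorname{Lip}u)/2>0$. After decreasing $\eta$, for small $h$ and $\|\psi\|_3\le\eta$ we have
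$$E^h[u+\psi]-R\le-m<F^h[u+\psi].$$
Hence $\widehat F^h[u+\psi]=F^h[u+\psi]$, and $\widehat F^h$ satisfies (H2).

By Lemma 6, (7) has a unique solution $v$, and $\delta|v-u|_\infty\le|\widehat F^h[u]+\delta u|_\infty\le C\delta$. So $|v|_\infty\le C$. Equation (7) then gives $|\widehat F^h[v]|_\infty\le C\delta$, and $E^h[v]\le R+1$ for small $h$.

Any $x,y\in G$ are joined by a chain in $G$ with at most $\operatorname{dist}(x,y)/h+1$ steps, each of length at most $3h$. To see this, divide a minimising geodesic into pieces of length at most $h$ and take nearest grid points. Since $r(h)>3h$ for small $h$,
$$|v(x)-v(y)|\le3(R+1)\big(\operatorname{dist}(x,y)+h\big).$$
As $h\le\delta$, Theorem 3 applies to $\widehat F^h$. ∎

### A Monge–Ampère example

Let $u$ solve $\det(I+\nabla^2u)=f$ on $M$, with $I+\nabla^2u>0$. Following the two-scale method of [14], define
$$\Delta_ev(x)=\frac{\Pi_hv(\exp_x(te))+\Pi_hv(\exp_x(-te))-2v(x)}{t^2},\qquad F^h[v]=f-\min_{(e_i)}\prod_{i=1}^d(1+\Delta_{e_i}v)_+ .$$
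The minimum is over orthonormal bases of $T_xM$. Property (I1) gives (H1). By (I3) and Taylor's formula,
$$|\Delta_e\phi-\nabla^2\phi(e,e)|\le C(t^s+h^2/t^2)\|\phi\|_{2+s}.$$
For positive definite $X$, Hadamard's inequality gives $\det X=\min_{(e_i)}\prod_iX(e_i,e_i)$. So if $u\in C^{s+1,1}$ and $t=h^{2/(2+s)}$, then (H2) and (H3) hold with $\alpha=2s/(2+s)$.

The coupled scheme therefore has error $O(h)$ when $u\in C^{3,1}$. When $u\in C^{2,1}$, it gives both $u$ and $\nabla u$ with error $O(h^{2/3})$.

## 5. Proof of Theorem 5(a)

We construct a function $\Psi$ with
$$0\le\Psi\le C\,\Gamma(\rho),\qquad L^h\Psi\ge1\ \text{ at all grid points outside the cap}. \tag{13}$$
Its third derivatives will be large near the cap, and (3) involves a global norm. We deal with this by using monotonicity to replace the barrier, at each grid point, by a smoother function that touches it from above.

**Step 1: a radial profile.** Choose coordinates $y$ centred at $x_0$ in which
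$$L=-a^{ij}\partial_{ij}+b^i\partial_i,\qquad|a(y)-I|\le C|y|,\qquad|b|\le C .$$
Put $\sigma=c_2\rho$, where the constant $c_2$ is so small that $\{|y|\le\sigma\}$ lies in the cap. Let $t_0\le1$ be a small constant, fixed below, and take $\rho_0\le1/3$ so small that $\sigma\le t_0/2$. Define
$$m(t)=(1+\sigma/t)(1-t/t_0)_+^3 .$$
For $0<t<t_0$,
$$-\frac{m'(t)}{m(t)}=\frac{\sigma}{t(t+\sigma)}+\frac3{t_0-t}\ge\frac3{t_0}. \tag{14}$$

Suppose $\Phi$ is radial near a point with $|y|=t<t_0$, and has radial derivative $t^{1-d}m(t)$. Its Euclidean Laplacian satisfies $-\Delta\Phi=t^{1-d}|m'|$. By (14),
$$|L\Phi+\Delta\Phi|\le C\big(t|D^2\Phi|+|D\Phi|\big)\le Ct^{1-d}\big(t|m'|+m\big)\le Ct_0\,t^{1-d}|m'|,$$
with $C$ independent of $t_0$ and $\sigma$. Fix $t_0$ so that $Ct_0\le\frac12$. Then
$$L\Phi\ge\tfrac12t^{1-d}|m'|\ge0. \tag{15}$$
If $\sigma\le t\le t_0/2$, then $m\ge1/8$, and (14) and (15) give
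$$L\Phi\ge\frac{\sigma}{32}\,t^{-1-d}+\frac3{16}. \tag{16}$$

**Step 2: truncation.** Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. For $\sigma\le\tau\le t_0$ put
$$\Phi_\tau(y)=-\int_{|y|}^\infty\chi(t/\tau)\,t^{1-d}m(t)\,dt,$$
extended by zero to $M$. For $t\ge\sigma/4$ and $j\le2$ we have $|m^{(j)}(t)|\le Ct^{-j}$. It follows that
$$\Phi_\tau\in C^3(M),\qquad\|\Phi_\tau\|_3\le C\tau^{-1-d},\qquad\|\Phi_\sigma\|_0\le C\,\Gamma(\rho).$$
Also $\Phi_\sigma\le\Phi_\tau$ on $M$, with equality outside $\{|y|<\tau/2\}$.

Let $x\in G$ lie outside the cap. Put $\tau=\min\{|y(x)|,t_0\}$, with $\tau=t_0$ if $x$ is outside the chart. Then $\tau\ge\sigma$, and $\Phi_\tau$ touches $\Phi_\sigma$ from above at $x$. By (2) and (3),
$$L^h\Phi_\sigma(x)\ge L^h\Phi_\tau(x)\ge L\Phi_\tau(x)-C_2\delta\tau^{-1-d}.$$
Take $K'=32C_2/c_2$, so that $\sigma/32\ge C_2\delta$. If $\tau=t_0$, then $L\Phi_\tau(x)=0$. Otherwise Step 1 applies with $t=\tau$. We conclude that
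$$L^h\Phi_\sigma(x)\ge\begin{cases}3/16,&\tau\le t_0/2,\\-C\delta,&\tau>t_0/2.\end{cases} \tag{17}$$

**Step 3: the global barrier.** Let $U=\{|y|\le t_0/2\}$. Choose a smooth function $g$ of mean zero that equals $4$ outside $U$. Solve $Lw+\lambda=g$ by Lemma 8. Since $L$ is in divergence form, integration gives $\lambda=0$.

Approximating $w$ in $C^2$, we get a fixed smooth function $W$ with $LW\ge3$ outside $U$. For small $h$, (3) gives $L^hW\ge2$ outside $U$ and $L^hW\ge-C_3$ on all of $G$. By (17), the function
$$\Psi=W+\tfrac{16}3(C_3+1)\Phi_\sigma+\text{constant},$$
normalised by $\min\Psi=0$, satisfies (13) for small $h$.

**Step 4: comparison.** Let $z=v_\rho-u$. Outside the cap, $|L^hz+\delta z|\le C_4\delta$ by (3). On the cap, $|z|=|u|\le C_4\rho$.

Put $\xi=\pm z-C_4(\rho+\delta\Psi)$. Then $\xi\le0$ on the cap, and $L^h\xi+\delta\xi\le0$ outside it. At a positive maximum of $\xi$ we would have $L^h\xi+\delta\xi>0$. Hence $\xi\le0$, and $|z|_\infty\le C(\rho+\delta\Gamma(\rho))$. ∎

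## 6. Lower bounds

### Proof of Theorem 5(b)

Let $M=\mathbb R^d/\mathbb Z^d$, identified with $[-\frac12,\frac12)^d$. Take
$$x_0=0,\qquad L=-\Delta,\qquad u=\sin2\pi x_1,\qquad f=-4\pi^2u .$$
Let $G$ be the lattice through $0$ of spacing $\ell=1/n$. Then $h=\sqrt d\,\ell/2$, so $\ell\le2\delta$. Let $\Delta_\ell$ be the standard $(2d+1)$-point Laplacian, and set
$$L^h=-(1+\delta u)\Delta_\ell .$$
This satisfies (2) and (3). It also satisfies the seminorm version of (3) used in [1], because $\|D^2\phi\|_0\le C\|D^3\phi\|_0$ for periodic $\phi$. Write $z=v_\rho-u$ and $E=|z|_\infty$.

**Error on the cap.** If $\rho\ge2\delta$, the cap contains a grid point $(t,0,\dots,0)$ with $\frac12\min\{\rho,\frac14\}\le t\le\frac14$. There $|z|=\sin2\pi t\ge4t$. Hence
$$E\ge2\min\{\rho,\tfrac14\}\qquad(\rho\ge2\delta). \tag{18}$$

**Error caused by a small cap.** Suppose $\rho\le1/32$, $\delta\le1/32$ and $E\le1$. Outside the cap, (4) says
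$$-\Delta_\ell(u+z)=\frac{4\pi^2u-\delta(u+z)}{1+\delta u}.$$
Since $-\Delta_\ell u=4\pi^2u+O(\ell^2)$, this gives
$$\Delta_\ell z=\delta\,(4\pi^2u^2+u+z)+O(\delta^2). \tag{19}$$

Put $\sigma=4\max\{\rho,\delta\}$, so that $2\ell\le\sigma\le1/8$. With $\chi$ as in Section 5, define
$$\zeta(x)=\int_0^{|x|}\chi(t/\sigma)\big(1-\chi(2t)\big)\,t^{1-d}\,dt .$$
This function is smooth, even and nonnegative, and it vanishes on the cap. For $|x|\ge\frac14$ it equals its maximum $Z$, and
$$Z\ge\int_{\sigma/2}^{1/8}t^{1-d}\,dt\ge c\,\Gamma(\max\{\rho,\delta\}).$$

Direct differentiation gives
$$|\Delta\zeta|\le C+C\sigma^{-d}\mathbf 1_{\{|x|\le\sigma\}},\qquad|D^4\zeta|\le C(|x|+\sigma)^{-2-d}.$$
By Taylor's formula, $|\Delta_\ell\zeta|\le C+C\sigma^2(|x|+\sigma)^{-2-d}$. Writing $\langle\cdot\rangle$ for the average over $G$, we conclude that $\langle|\Delta_\ell\zeta|\rangle\le C$.

Since $u$ is odd, $\langle\zeta u\rangle=0$. Since $E\le1$, we have $|\langle\zeta z\rangle|\le Z$. Finally, $\langle\zeta u^2\rangle\ge Z/5$ for small $h$, because $\langle u^2\mathbf 1_{\{|x_1|\ge1/4\}}\rangle\to\frac14$. Multiply (19) by $\zeta$ and sum by parts:
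$$CE\ge\langle z\,\Delta_\ell\zeta\rangle=\langle\zeta\,\Delta_\ell z\rangle\ge\delta Z\Big(\frac{4\pi^2}5-1-C\delta\Big)\ge\delta Z .$$
Thus, whether or not $E\le1$,
$$E\ge c\min\big\{1,\ \delta\,\Gamma(\max\{\rho,\delta\})\big\}\qquad(0\le\rho\le1/32). \tag{20}$$

**Conclusion.** Together, (18) and (20) give the first assertion. For the second, use (20) when $\rho<2\delta$ and (18) when $\rho>1/32$. In the remaining range use $\rho+\delta\Gamma(\rho)\ge c\,e_d(\delta)$. This inequality is clear for $d=1$. It follows for $d=2$ by splitting at $\rho=\sqrt\delta$, and for $d\ge3$ by splitting at $\rho=\delta^{1/(d-1)}$. ∎

### The order $h^\alpha$ is optimal

If $L^h$ satisfies (3) for $L$, then it also satisfies (3) for $(1+\delta)L$, with a larger constant. For the same $f\ne0$, the two exact solutions are $u$ and $u/(1+\delta)$. They differ by order $\delta$, and so do their gradients.

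Therefore no method that accesses the operator only through $L^h$ can have error $o(h^\alpha)$ uniformly over problems satisfying (1)–(3) with fixed bounds on the data. In this sense both parts of Corollary 2 are optimal.

### The coupling term cannot be omitted

In the example above, take $d=1$ and $n$ even. Replace $L^h$ by $-(1\pm\delta u)\Delta_{2\ell}$, with the sign $+$ at even nodes and $-$ at odd nodes. Conditions (2) and (3) still hold.

Let $v$ solve (5) with $\kappa=0$. By Lemma 6, $z=v-u$ is bounded uniformly in $h$. As in (19),
$$\Delta_{2\ell}z=\delta\,(\pm4\pi^2u^2+u+z)+O(\delta^2).$$
Averaging over each of the two sublattices shows that $z$ has mean $\mp2\pi^2+O(\delta)$ there. Hence $\operatorname{osc}_Gz\ge4\pi^2-O(\delta)$, and the uncoupled scheme does not converge, even modulo constants.
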